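\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\PCof}{PCof}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\CAlg}{CAlg}
\newcommand{\tExt}{\widehat{\mathrm{Ext}}{}}
\newcommand{\tH}{\widehat{H}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}_{\mathrm{st}}}
\newcommand{\StProp}{\mathrm{StMod}^{\mathrm{prop}}}
\newcommand{\StInf}{\mathbf{StMod}}

\numberwithin{equation}{section}
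\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{introtheorem}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{construction}[equation]{Construction}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title[The proper stable module category via Tate cohomology]{The proper stable module category\\ via Tate cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dalezios and G\'omez attach to every discrete group and every commutative ring a well-generated tensor-triangulated category, the \textit{proper stable module category}. It comes from a monoidal abelian model structure, is compactly generated over regular rings, and satisfies descent to finite subgroups. We give a short proof of these results, based on describing the weak equivalences by the Tate cohomology of finite subgroups. The proof needs no theory of Benson cofibrant modules, no homotopy categories of projective modules, and no general descent theorem.
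\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a finite group over a field, discarding the projective modules produces a tensor-triangulated category. For an infinite group, or over a general ring, this recipe fails, and several replacements have been proposed. Those of Benson \cite{Ben97}, Mazza--Symonds \cite{MS19}, Kendall \cite{Ken24} and Emmanouil--Talelli \cite{ET25} place conditions on the group, the ring or the modules. The model structure of Emmanouil--Ren \cite{ER25} always exists, but they prove it to be monoidal only for a hierarchically defined class of groups.

Dalezios and G\'omez \cite{DG26} removed these restrictions. They ask for a stable category of a group $G$ over a commutative ring $k$ with five properties:
\begin{enumerate}
\item It is well generated, tensor-triangulated by means of $\otimes_k$, and has an enhancement.
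\item Monomorphisms of groups induce restriction, induction and coinduction.
\item A morphism is invertible as soon as it is so over each finite subgroup.
\item For finite $G$ it is the stable category of $k$-projective $kG$-modules.
\item It is universal, in the sense of being the limit of the categories attached to the finite subgroups.
\end{enumerate}

\begin{introtheorem}[Dalezios--G\'omez]
A category $\StProp_{kG}$ with properties \textup{(a)--(e)} exists for all $G$ and $k$.
\end{introtheorem}

The precise form of this result is \cite[Theorems A, B and C]{DG26}, together with the statements on change of groups in that paper. Our purpose is to prove all of it by a shorter route. We do not treat the further applications in \cite[Sections 7 and 8]{DG26}.

\subsection*{Methodology}
Call a module over a group algebra a \textit{lattice} if it is projective over $k$; no finiteness is assumed. Let $\W_G$ be the class of $kG$-modules $y$ such that $\Ext^1_{kF}(L,y)=0$ for all finite subgroups $F\leqslant G$ and all $kF$-lattices $L$, and put $\PCof(kG)\coloneqq{}^\perp\W_G$. The following combines Theorems~\ref{thm-model} and~\ref{thm-monoidal} with Corollary~\ref{cor-groups}.

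\begin{thmx}\label{thmA}
One has $\PCof(kG)^\perp=\W_G$, and $(\PCof(kG),\W_G,\Mod(kG))$ is a hereditary Hovey triple. Its abelian model structure is combinatorial, stable and symmetric monoidal for $\otimes_k$. The homotopy categories $\StProp_{kG}$ have properties \textup{(b)}, \textup{(c)} and \textup{(d)}.
\end{thmx}

The proof is organized around the Tate cohomology groups
\[
\tH^*(F,\Hom_k(L,y)).
\]
The trivial modules are those for which all these groups vanish, and the weak equivalences are the maps inducing isomorphisms on them. Thickness of $\W_G$ is then a long exact sequence, and (c) is immediate. It also follows that a map of lattices is a weak equivalence exactly when it is a stable isomorphism over each finite subgroup. This gives the unit axiom, and later the monoidal enhancement. The same groups yield compact generation, in Section~\ref{sec-regular}.

\begin{thmx}\label{thmB}
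The tensor-triangulated category $\StProp_{kG}$ is well generated. If $k$ is regular, the modules induced from finitely generated lattices over finite subgroups are compact generators.
\end{thmx}

Write $\StInf(kG)$ for the underlying $\infty$-category of the model structure. Write $\Orb_G$ for the orbit category of $G$, and $\Orb\subseteq\Orb_G$ for the full subcategory of orbits with finite stabilizers. Property (e) is proved in Section~\ref{sec-infty} by computing one mapping space.

\begin{thmx}\label{thmC}
The assignment $G/H\mapsto\StInf(kH)$ is a functor $\Orb_G^{\op}\to\CAlg(\PrL)$, and restriction is a symmetric monoidal equivalence
\[
\StInf(kG)\xrightarrow{\ \simeq\ }\lim_{G/F\in\Orb^{\op}}\StInf(kF).
\]
\end{thmx}

\subsection*{Relation to earlier work}
The proof in \cite{DG26} imports three results. We use none of them.
\begin{itemize}
\item The Hovey triple of Benson cofibrant modules \cite{ER25}. Dimension shifting and an argument with a basis (Lemma~\ref{lem-countable}) take its place.
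\item Compact generation for finite groups over regular rings \cite[Section 2]{BBIKP25}, which rests on compact generation of the homotopy category of projective modules. One short exact sequence takes its place (Lemma~\ref{lem-regular}).
\item The descent theorem of G\'omez--Pol \cite[Theorem B]{GP26}. We prove the required case directly, without extending the functor to $G$-spaces.
\end{itemize}
Nor do we need to treat the monoidal structure for finite groups first. What we quote are classical facts on Tate cohomology and general results on cotorsion pairs, model categories and $\infty$-categories, all of which \cite{DG26} also relies on, with the exception of Tate cohomology.

The definitions and the three theorems are due to Dalezios and G\'omez. We keep three of their steps: generating the cotorsion pair by induced modules, identifying its core with the projectives, and combining the Mackey formula with filtrations. Lemma~\ref{lem-countable} is a Kaplansky-type argument, and a more general one appears in \cite[Section 2]{ER25}. Dimension shifting is a standard way to prove thickness; compare \cite{Ken24}. Lemma~\ref{lem-regular} is close in spirit to the theorem of Benson--Goodearl \cite{BG00} that flat lattices over a finite group are projective. Descent for stable module categories goes back to Mathew \cite{Mat16}, and Section~\ref{sec-infty} uses only standard formal techniques.

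\subsection*{Notation and conventions}
The group $G$ and the commutative ring $k$ are arbitrary, and $F$ always denotes a finite group. We write $\otimes$ and $\hom$ for $\otimes_k$ and $\Hom_k$ with the diagonal action, and often omit restriction from the notation. The category of lattices is $\Lat(kG)$. The symbols $\St$ and $\sHom$ indicate that maps factoring through a projective module are set to zero.

\section{Preliminaries}

\subsection{Abelian model categories}
Let $R$ be a ring. Orthogonals are taken with respect to $\Ext^1_R$. A class is \textit{thick} if it is closed under summands and has the 2-out-of-3 property for short exact sequences.

\begin{recollection}\label{rec-eklof}
Every class of the form ${}^\perp\mathcal Y$ is closed under summands and transfinite extensions (Eklof's lemma). If $\mathcal S$ is a set of modules containing $R$, then $({}^\perp(\mathcal S^\perp),\mathcal S^\perp)$ is a complete cotorsion pair, said to be \textit{generated} by $\mathcal S$. Its left class consists of the summands of transfinite extensions of modules in $\mathcal S$. See \cite[Lemma 1 and Theorem 10]{ET01} and \cite[Corollary 7.3.5]{EJ00}.
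\end{recollection}

\begin{recollection}\label{rec-hovey}
Let $(\mathcal X,\W)$ be a cotorsion pair generated by a set, with $\W$ thick and $\mathcal X\cap\W=\Proj(R)$. Then $(\mathcal X,\W,\Mod(R))$ is a hereditary Hovey triple, and it defines a combinatorial stable abelian model structure on $\Mod(R)$ in which
\begin{itemize}
\item the cofibrations are the monomorphisms with cokernel in $\mathcal X$, and the trivial ones are those with projective cokernel;
\item the fibrations are the epimorphisms, and the trivial ones are those with kernel in $\W$.
\end{itemize}
The category $\mathcal X$ is Frobenius, and the homotopy category is $\St\,\mathcal X$. See \cite[Theorem 2.2]{Hov02}, \cite[Sections 1.1 and 1.2]{Bec14} and \cite{Gil11}.
\end{recollection}

\subsection{Generalities on group algebras}
We freely use Shapiro's lemma and the Mackey and projection formulas. Recall also that a short exact sequence ending in a lattice splits over $k$, and that the tensor product of a lattice with a projective module is projective.

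\begin{recollection}\label{rec-tate}
For a $kF$-lattice $L$, a $kF$-module $y$ and $n\in\mathbb Z$, put
\[
\tExt^n_F(L,y)\coloneqq\tH^n(F,\hom(L,y)).
\]
Tate cohomology commutes with products and direct sums, has long exact sequences, and vanishes on coinduced modules \cite[Chapter VI]{Bro82}. We need the following standard facts.
\begin{enumerate}
\item Short exact sequences of modules $y$, and of lattices $L$, give long exact sequences.
\item The groups vanish if $L$ or $y$ is projective, since $\hom(L,y)$ is then a summand of a coinduced module.
\item One has $\tExt^1_F(L,y)=\Ext^1_{kF}(L,y)$ and $\tExt^0_F(L,y)=\sHom_{kF}(L,y)$. For the latter, note that the norms are the maps factoring through the embedding $L\to kF\otimes L$, $l\mapsto\sum_g g\otimes l$, whose target is projective.
\end{enumerate}
Let $\Sigma L$ be the cokernel of this embedding, and let $\Omega L$ be the kernel of the augmentation $kF\otimes L\to L$. Both are lattices, and both are finitely generated if $L$ is. By (a) and (b) there are isomorphisms, natural in $y$,
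\begin{equation}\label{eq-shift}
\tExt^{n-1}_F(\Omega L,y)\cong\tExt^n_F(L,y)\cong\tExt^{n+1}_F(\Sigma L,y).
\end{equation}
\end{recollection}

\section{The proper model structure}

The classes $\W_G$ and $\PCof(kG)$ of the introduction are those of \cite[Definition 3.1]{DG26}. That definition uses Benson cofibrant $kF$-modules in place of lattices. For finite $F$ these are the modules $x$ with $kF\otimes x$ projective, which are exactly the lattices.

\begin{theorem}\label{thm-model}
The pair $(\PCof(kG),\W_G)$ is a cotorsion pair satisfying the hypotheses of Recollection~\ref{rec-hovey}.
\end{theorem}

We first cut the lattices down to a set. Call a $kF$-module \textit{countably free} if it is free over $k$ of at most countable rank.

\begin{lemma}\label{lem-countable}
If $\Ext^1_{kF}(L,y)=0$ for all countably free $L$, then the same holds for all $kF$-lattices $L$.
\end{lemma}

\begin{proof}
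Adding a large free $kF$-module to $L$ does not change $\Ext^1$, and makes $L$ free over $k$ by the Eilenberg swindle. So let $(b_\alpha)_{\alpha<\lambda}$ be a well-ordered $k$-basis of $L$. Each $b_\alpha$ lies in a countable set $J_\alpha$ of basis elements whose span is $F$-stable: start with $b_\alpha$, and repeatedly adjoin the finitely many basis elements occurring in the $F$-translates of those already chosen. The spans of the sets $\bigcup_{\beta<\alpha}J_\beta$ form a continuous filtration of $L$ with countably free quotients. Now apply Eklof's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-model}]
Let $\mathcal S_G$ be a set of representatives of the modules $\ind_F^GL$, with $F\leqslant G$ finite and $L$ countably free. It contains $kG$, and $\mathcal S_G^\perp=\W_G$ by Shapiro's lemma and Lemma~\ref{lem-countable}. Thus $(\PCof(kG),\W_G)$ is the cotorsion pair generated by $\mathcal S_G$.

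By \eqref{eq-shift},
\begin{equation}\label{eq-trivial}
y\in\W_G\iff\tExt^*_F(L,y)=0\text{ for all finite $F\leqslant G$ and all }L\in\Lat(kF).
\end{equation}
Hence $\W_G$ is thick and contains the projectives, by Recollection~\ref{rec-tate}(a) and (b). In particular $\Proj(kG)\subseteq\PCof(kG)\cap\W_G$. Conversely, if $x$ lies in this intersection, an epimorphism from a projective onto $x$ has kernel in $\W_G$ and therefore splits.
\end{proof}

\begin{definition}
The resulting model structure is the \textit{proper model structure}. Its homotopy category is $\StProp_{kG}\simeq\St\PCof(kG)$.
\end{definition}

\begin{proposition}\label{prop-we}
A map $f\colon x\to y$ is a weak equivalence if and only if $\tExt^*_F(L,f)$ is bijective for all finite $F\leqslant G$ and all $kF$-lattices $L$. When $x$ and $y$ are lattices, this says that $f$ is invertible in $\St\Lat(kF)$ for all finite $F\leqslant G$.
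\end{proposition}

\begin{proof}
Choose an epimorphism $P\to y$ with $P$ projective, and factor $f$ as $x\to x\oplus P\xrightarrow{p}y$. The first map is a trivial cofibration and is bijective on all $\tExt^*_F(L,-)$. The fibration $p$ is a weak equivalence exactly when $\ker p\in\W_G$. By \eqref{eq-trivial} and the long exact sequence, this means that $p$ is bijective on all $\tExt^*_F(L,-)$. For the last claim, \eqref{eq-shift} reduces the condition to degree $0$, where Yoneda's lemma applies.
\end{proof}

\begin{lemma}\label{lem-closure}
Let $x\in\PCof(kG)$. Then $\res^G_Hx\in\PCof(kH)$ for every $H\leqslant G$, and $x\otimes z\in\PCof(kG)$ for every $kG$-lattice $z$. Moreover, $x$ is a lattice.
\end{lemma}

\begin{proof}
Modules induced from lattices over finite subgroups are cofibrant by Shapiro's lemma. The functors $\res^G_H$ and $-\otimes z$ are exact and preserve colimits, so by Recollection~\ref{rec-eklof} it suffices to treat $x\in\mathcal S_G$. By the Mackey and projection formulas, both functors send such an $x$ to a direct sum of modules induced from lattices over finite subgroups. The last claim is the case $H=1$, where the cofibrant objects are the projective $k$-modules.
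\end{proof}

\begin{corollary}\label{cor-groups}
Restriction along a group monomorphism preserves weak equivalences and is both left and right Quillen. The restrictions to finite subgroups jointly detect isomorphisms in $\StProp_{kG}$. If $G$ is finite, then $\StProp_{kG}\simeq\St\Lat(kG)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop-we}, restriction preserves weak equivalences, and the restrictions to finite subgroups jointly detect them. Restriction also preserves fibrations, and it preserves cofibrations by Lemma~\ref{lem-closure}. For finite $G$, every lattice lies in ${}^\perp\W_G$ by definition, so $\PCof(kG)=\Lat(kG)$.
\end{proof}

\section{The monoidal structure}

\begin{theorem}\label{thm-monoidal}
The proper model structure is symmetric monoidal for $\otimes$, in the sense of \cite[Definition 4.2.6]{Hov99}.
\end{theorem}

\begin{lemma}\label{lem-flat}
If $f$ is a weak equivalence between lattices and $z$ is a lattice, then $f\otimes z$ is a weak equivalence.
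\end{lemma}

\begin{proof}
The functor $-\otimes z$ preserves projectives, so it acts on each $\St\Lat(kF)$. Apply Proposition~\ref{prop-we}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-monoidal}]
Take two cofibrations, with cokernels $c$ and $d$. These are lattices, so both cofibrations split over $k$. Their pushout product is therefore a monomorphism with cokernel $c\otimes d$. This module is cofibrant by Lemma~\ref{lem-closure}, and it is projective if $c$ or $d$ is. A cofibrant replacement of $k$ is a weak equivalence between lattices, so the unit axiom is a case of Lemma~\ref{lem-flat}.
\end{proof}

This proves Theorem~\ref{thmA}. As the homotopy category of a stable symmetric monoidal model category, $\StProp_{kG}$ is tensor-triangulated. Since the model category is combinatorial, it is well generated \cite[Proposition 6.10]{Ros05}.

\section{A regular base}\label{sec-regular}

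Here $k$ is \textit{regular}: it is Noetherian and each $k_{\mathfrak p}$ has finite global dimension. Its Krull dimension may be infinite. Every finitely generated $k$-module has finite projective dimension, because the free loci of its syzygies form an increasing open cover of the quasi-compact space $\operatorname{Spec}k$. To finish the proof of Theorem~\ref{thmB} we need one lemma. Write $M^*=\hom(M,k)$.

\begin{lemma}\label{lem-regular}
Let $y$ be a $kF$-lattice with $\sHom_{kF}(X,y)=0$ for all finitely generated lattices $X$. Then $\Ext^1_{kF}(L,y)=0$ for all lattices $L$.
\end{lemma}

\begin{proof}
Call a $kF$-module \textit{acyclic} if its Tate cohomology vanishes in all degrees. Acyclic modules form a thick class that is closed under products. By the hypothesis and \eqref{eq-shift}, the module $X\otimes y\cong\hom(X^*,y)$ is acyclic for every finitely generated lattice $X$.

Let $M$ be a finitely generated $kF$-module. Then $M^*$ is finitely generated and has finite projective dimension over $k$. Truncating a resolution by finitely generated free $kF$-modules gives a finite resolution of $M^*$ by finitely generated lattices. Since $y$ is flat over $k$, tensoring this resolution with $y$ shows that $M^*\otimes y\cong\hom(M,y)$ is acyclic.

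By Lemma~\ref{lem-countable} we may assume that $L$ is countably free. Then $L$ is the union of a chain $M_1\subseteq M_2\subseteq\cdots$ of finitely generated submodules. The telescope sequence
\[
0\to\bigoplus_nM_n\to\bigoplus_nM_n\to L\to0
\]
splits over $k$, because $L$ is a lattice. Applying $\hom(-,y)$ gives an exact sequence
\[
0\to\hom(L,y)\to\prod_n\hom(M_n,y)\to\prod_n\hom(M_n,y)\to0.
\]
Both products are acyclic, hence so is $\hom(L,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
It remains to prove compact generation. We work in $\St\PCof(kG)$, where coproducts are direct sums. Let $F\leqslant G$ be finite and let $X$ be a finitely generated $kF$-lattice. Induction and restriction preserve projectives, so
\[
\sHom_{kG}(\ind_F^GX,y)\cong\sHom_{kF}(X,y)\cong\tH^0(F,X^*\otimes y).
\]
The last expression commutes with direct sums in $y$, so $\ind_F^GX$ is compact. If these groups vanish for all $F$ and $X$, then $y\in\W_G$ by Lemma~\ref{lem-regular}, and so $y\simeq0$.
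\end{proof}

\begin{remark}
The argument only uses that $k$ is coherent and that finitely presented $k$-modules have finite projective dimension. Compact generation therefore also holds, for example, over valuation domains.
\end{remark}

\section{The proper stable $\infty$-category}\label{sec-infty}

\begin{recollection}\label{rec-infty}
We use the following general facts.
\begin{enumerate}
\item Localizing a combinatorial stable model category at its weak equivalences gives a presentable stable $\infty$-category \cite[Proposition 1.3.4.22 and Corollary 1.4.2.27]{Lur17}. Quillen adjunctions induce adjunctions of these localizations \cite{Maz16}.
\item Let a symmetric monoidal category have a class of weak equivalences that is preserved by the tensor product. Then its localization is symmetric monoidal, functorially for symmetric monoidal functors that preserve weak equivalences \cite[Propositions 4.1.7.2 and 4.1.7.4]{Lur17}.
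\item Limits in $\CAlg(\PrL)$, the $\infty$-category of presentably symmetric monoidal stable $\infty$-categories, are computed on underlying $\infty$-categories; see \cite[Proposition 5.5.3.13]{Lur09} and \cite[Section 3.2.2]{Lur17}. Mapping spaces in a limit of $\infty$-categories are the limits of the mapping spaces.
\end{enumerate}
\end{recollection}

\subsection{Functoriality and descent}

\begin{construction}\label{cons-functor}
For a $G$-orbit $U$, let $\Mod(U)$ be the category of $G$-equivariant families $(x_u)_{u\in U}$ of $k$-modules, with the pointwise tensor product. Evaluation at a point $u$ identifies it with $\Mod(kG_u)$. We transport the proper model structure to $\Mod(U)$; by invariance under conjugation, the choice of $u$ does not matter. A map of orbits $f\colon V\to U$ gives an adjunction $f_!\dashv f^*$ with
\[
(f^*x)_v=x_{f(v)},\qquad(f_!a)_u=\bigoplus_{f(v)=u}a_v.
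\]
These functors are restriction and induction, and $f^*$ is strictly functorial in $f$.

Let $\C(U)$ be the localization of the full subcategory of lattices in $\Mod(U)$. This subcategory contains the unit, which need not be cofibrant. By Lemma~\ref{lem-flat}, Corollary~\ref{cor-groups} and Recollection~\ref{rec-infty}(b), $\C$ is a functor from $\Orb_G^{\op}$ to symmetric monoidal $\infty$-categories.

Functorial cofibrant replacement takes values in lattices, so $\C(U)$ is also the localization of $\Mod(U)$. Thus $\C(G/H)\simeq\StInf(kH)$ is presentable and stable. The functors $f^*$, and $x\otimes-$ for cofibrant $x$, are left Quillen, so they preserve colimits. We obtain
\[
\C\colon\Orb_G^{\op}\to\CAlg(\PrL).
\]
Each $f^*$ is also right Quillen, and its left adjoint is computed on cofibrant objects by the formula for $f_!$ above.
\end{construction}

We denote the pullback of an object $x$ to an orbit $V$ by $x_V$. The same notation is used for the components of an object of a limit.

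\begin{proof}[Proof of Theorem~\ref{thmC}]
Put $\D=\lim_{\Orb^{\op}}\C$, and let $R\colon\C(G/G)\to\D$ be the restriction functor. It is symmetric monoidal, has a right adjoint $R'$, and is conservative by Corollary~\ref{cor-groups}. By the triangle identity, it suffices to show that the counit $\varepsilon\colon RR'x\to x$ is an equivalence for every $x\in\D$.

Fix $S\in\Orb$ and a cofibrant $a\in\C(S)$. Let $z\in\C(G/G)$ be the induced object $\bigoplus_{s\in S}a_s$, with unit $\eta\colon a\to z_S$. We claim that
\[
\theta\colon\Map_\D(Rz,x)\to\Map_{\C(S)}(a,x_S),\qquad\varphi\mapsto\varphi_S\circ\eta,
\]
is an equivalence. Granting this, the composite
\[
\Map(a,(R'x)_S)\simeq\Map(z,R'x)\simeq\Map(Rz,x)\xrightarrow{\ \theta\ }\Map(a,x_S)
\]
is an equivalence, and it is composition with $\varepsilon_S$. As $a$ and $S$ are arbitrary, $\varepsilon$ is then an equivalence.

To prove the claim, consider the presheaves of spaces
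\[
M(U)=\Map_{\C(U)}(z_U,x_U)\ \text{ on }\Orb,\qquad
N(V\to S)=\Map_{\C(V)}(a_V,x_V)\ \text{ on }\Orb_{/S}.
\]
The source of $\theta$ is $\lim M$. Its target is $\lim N$, since $\Orb_{/S}$ has a terminal object. Let $\pi\colon\Orb_{/S}\to\Orb$ be the forgetful functor. Composition with $\eta$ gives a map $\pi^*M\to N$, and hence a map $M\to\pi_*N$ to the right Kan extension. On limits this map induces $\theta$. So it is enough to show that $M(U)\to(\pi_*N)(U)$ is an equivalence for each $U\in\Orb$.

The space $(\pi_*N)(U)$ is the limit of $N$ over the spans $U\leftarrow V\to S$ in $\Orb$. Each span factors uniquely through exactly one orbit of $U\times S$, and these orbits belong to $\Orb$. The category of spans is therefore a disjoint union of categories with these orbits as terminal objects. Writing $q_V\colon V\to U$ for the projection, we get
\[
(\pi_*N)(U)\simeq\prod_{V\subseteq U\times S}\Map_{\C(V)}(a_V,x_V)
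\simeq\Map_{\C(U)}\Bigl(\bigoplus_{V\subseteq U\times S}(q_V)_!a_V,\;x_U\Bigr),
\]
where $V$ runs over the orbits of $U\times S$. The map from $M(U)$ is precomposition with the map $\bigoplus_V(q_V)_!a_V\to z_U$ adjoint to the maps $\eta_V$. All objects in this map are cofibrant by Lemma~\ref{lem-closure}, so it can be computed in $\Mod(U)$. There it is an isomorphism: at each point $u\in U$ it is the identity of $\bigoplus_{s\in S}a_s$. This proves the claim.
\end{proof}

\begin{thebibliography}{BBIKP25}

\bibitem[BBIKP25]{BBIKP25} T.~Barthel, D.~Benson, S.~B.~Iyengar, H.~Krause and J.~Pevtsova, \emph{Lattices over finite group schemes and stratification}, arXiv:2307.16271.

\bibitem[Bec14]{Bec14} H.~Becker, \emph{Models for singularity categories}, Adv. Math. \textbf{254} (2014), 187--232.

\bibitem[Ben97]{Ben97} D.~J.~Benson, \emph{Complexity and varieties for infinite groups, I}, J. Algebra \textbf{193} (1997), 260--287.

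\bibitem[BG00]{BG00} D.~J.~Benson and K.~R.~Goodearl, \emph{Periodic flat modules, and flat modules for finite groups}, Pacific J. Math. \textbf{196} (2000), 45--67.

\bibitem[Bro82]{Bro82} K.~S.~Brown, \emph{Cohomology of groups}, Grad. Texts in Math. 87, Springer, 1982.

\bibitem[DG26]{DG26} G.~Dalezios and J.~O.~G\'omez, \emph{The proper stable module category of a group algebra}, arXiv:2607.24178.

\bibitem[EJ00]{EJ00} E.~E.~Enochs and O.~M.~G.~Jenda, \emph{Relative homological algebra}, de Gruyter, 2000.

\bibitem[ER25]{ER25} I.~Emmanouil and W.~Ren, \emph{On the class of Benson's cofibrant modules}, arXiv:2503.04284.

\bibitem[ET01]{ET01} P.~C.~Eklof and J.~Trlifaj, \emph{How to make Ext vanish}, Bull. London Math. Soc. \textbf{33} (2001), 41--51.

\bibitem[ET25]{ET25} I.~Emmanouil and O.~Talelli, \emph{Monoidal model structures over infinite groups}, arXiv:2510.08195.

\bibitem[Gil11]{Gil11} J.~Gillespie, \emph{Model structures on exact categories}, J. Pure Appl. Algebra \textbf{215} (2011), 2892--2902.

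\bibitem[GP26]{GP26} J.~O.~G\'omez and L.~Pol, \emph{Descent and finite permutation resolutions for discrete groups}, arXiv:2605.31384.

\bibitem[Hov99]{Hov99} M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem[Hov02]{Hov02} M.~Hovey, \emph{Cotorsion pairs, model category structures, and representation theory}, Math. Z. \textbf{241} (2002), 553--592.

\bibitem[Ken24]{Ken24} G.~Kendall, \emph{The stable module category and model structures for hierarchically defined groups}, arXiv:2409.16094.

\bibitem[Lur09]{Lur09} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem[Lur17]{Lur17} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mat16]{Mat16} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. \textbf{291} (2016), 403--541.

\bibitem[Maz16]{Maz16} A.~Mazel-Gee, \emph{Quillen adjunctions induce adjunctions of quasicategories}, New York J. Math. \textbf{22} (2016), 57--93.

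\bibitem[MS19]{MS19} N.~Mazza and P.~Symonds, \emph{The stable category and invertible modules for infinite groups}, Adv. Math. \textbf{358} (2019), 106853.

\bibitem[Ros05]{Ros05} J.~Rosick\'y, \emph{Generalized Brown representability in homotopy categories}, Theory Appl. Categ. \textbf{14} (2005), 451--479.

\end{thebibliography}

\end{document}
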